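# Projective embedding of CR manifolds by Toeplitz eigenfunctions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Hsiao, Marinescu and Shen proved that the eigenfunctions of a first-order Toeplitz operator in a high spectral window embed a compact, embeddable, strictly pseudoconvex CR manifold in projective space. They also found the asymptotics of the induced Fubini–Study metric. We give a short proof of the full theorem. The eigenfunction map is an embedding because its composition with a centre-of-mass map converges smoothly to a Whitney embedding. This convergence and the metric asymptotics both follow from one on-diagonal expansion, which we prove by Taylor's formula.

## 1. The theorem and what is new

Let $X$ be a compact orientable strictly pseudoconvex CR manifold of dimension $d=2n+1\ge3$, with volume form $dV$, whose Kohn Laplacian has closed range in $L^2(X)$. Let $\Pi$ be the Szegő projector and $\xi$ a contact form with positive Levi form. Let $P$ be a formally self-adjoint classical pseudodifferential operator of order one with $\sigma_P(\xi)>0$, and put $\alpha=\xi/\sigma_P(\xi)$.

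Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of $T_P=\Pi P\Pi$, with orthonormal smooth CR eigenfunctions $f_j$. Fix $0<\delta_1<\delta_2$ and a complex-valued $\chi\in C_c^\infty((\delta_1,\delta_2))$, $\chi\not\equiv0$. For real $k>0$ put
$$
F_k=\big(\chi(\lambda_j/k)f_j\big)_{j\le N_k}:X\to\mathbb C^{N_k},\qquad N_k=\#\{j:\lambda_j\le\delta_2k\}.
$$
Finally, let
$$
\mu_m=\frac{\int_0^\infty t^{n+m}|\chi(t)|^2\,dt}{\int_0^\infty t^{n}|\chi(t)|^2\,dt}.
$$
In the notation of [HHMS2], $\mu_1=\operatorname{mv}(|\chi|^2)$ and $\mu_2-\mu_1^2=\operatorname{var}(|\chi|^2)>0$.

**Theorem 1** ([HHMS2, Theorem 1.1]). *There is $k_0>0$ such that $[F_k]:X\to\mathbb{CP}^{N_k-1}$ is a well-defined CR embedding for all $k\ge k_0$. There are smooth sesquilinear forms $r_j$ on $\mathbb CTX$ such that, for all $M,\ell$,*
$$
\Big\|[F_k]^*ds^2_{FS}-\sum_{j=0}^Mk^{2-j}r_j\Big\|_{C^\ell(X)}\le C_{M,\ell}\,k^{1-M}\qquad(k\ge k_0).\tag{1}
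$$
*Moreover $r_0=(\mu_2-\mu_1^2)\,\alpha\otimes\alpha$, and $r_1(Z,W)=-i\mu_1\,d\alpha(Z,\overline W)$ for $Z,W\in T_x^{1,0}X$.*

### The known proof

The only earlier proof I know is the original one. It has two stages.

1. In [HHMS1, Theorem 1.1], the kernel of $\chi(T_P/k)$ is written as a semiclassical oscillatory integral. This takes about twenty-five pages. It uses a parameter-dependent calculus of Fourier integral operators with complex phase and the Helffer–Sjöstrand formula.
2. In [HHMS2, §3], points are separated by estimating the normalized kernel off the diagonal. The argument uses the Hessian of the phase in adapted coordinates, an anisotropic rescaling, and three near-diagonal regimes. It follows the kernel proofs of Kodaira's theorem in [Bo, SZ, MM].

### What is new

The proof below replaces both stages and uses no result of [HHMS1] or [HHMS2].

The first stage is replaced by Lemma 2, which concerns only the diagonal. Its proof uses integration by parts in one variable and Taylor's formula, and no stationary phase.

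The second stage is replaced by the following observation. A point of $\mathbb{CP}^{N_k-1}$ determines a probability measure on $X$. Once $X$ is smoothly embedded in Euclidean space, this measure has a centre of mass. By Lemma 2, the centre of mass of $[F_k](x)$ is $x+O(1/k)$ in $C^1$. This proves injectivity and immersivity together, with no case distinction.

The centre of mass here is a Berezin transform [Be]. Its asymptotics are well known on Kähler manifolds [KS], but I have not seen it used to prove an embedding theorem. Replacing $T_P$ by a pseudodifferential operator commuting with $\Pi$ is an idea of Boutet de Monvel and Guillemin [BG]. Paoletti [Pa] combined it with the Szegő parametrix to prove local Weyl laws. The introduction of [HHMS1] mentions it as a possible approach to $\chi(T_P/k)$, but does not pursue it.

The separation estimates of [HHMS2] are used there again to study random zeros. The appendix shows that the equidistribution theorem on $X$ does not need them either.

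## 2. Three classical results

Kernels are taken with respect to $dV$. We write $h=1/k$ and $\Sigma=\{(x,t\alpha_x):x\in X,\ t>0\}$. A vector field $V$ has principal symbol $i\eta(V)$.

**(A) The Szegő kernel** ([BS]; see also [Hs, Part I, Theorem 1.2]). The projector $\Pi$ is continuous on $C^\infty(X)$. Each point has a coordinate neighbourhood $U$, with smooth functions $\varphi,s_0,s_1,\dots$ on $U\times U$, such that
$$
\operatorname{Im}\varphi\ge0,\qquad \varphi(x,x)=0,\qquad d_y\varphi(y,x)|_{y=x}=\alpha_x,\qquad s_0(x,x)>0,
$$
and such that, for each $r$ and all sufficiently large $L$,
$$
\Pi(y,x)=\sum_{j<L}\int_1^\infty e^{i\tau\varphi(y,x)}s_j(y,x)\,\tau^{n-j}\,d\tau+R_L(y,x),\qquad R_L\in C^r(U\times U).\tag{2}
$$
This is the usual oscillatory integral for the contact form $\alpha$, with its classical symbol truncated.

**(B) Commuting representatives** ([BG, Proposition 2.13 and Lemmas 12.1–12.2]). For each classical pseudodifferential operator $A$ there is another one, $A'$, of the same order and with the same principal symbol on $\Sigma$, such that
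$$
\Pi A\Pi=A'\Pi=\Pi A'.
$$
For $A=P$ one can choose $A'=Q$ self-adjoint and elliptic, with principal symbol $q>0$ on $T^*X\setminus0$.

(If these identities are given modulo smoothing operators, replacing $A'$ by $\Pi A\Pi+(1-\Pi)A'(1-\Pi)$ makes them exact.)

Thus $q(x,t\alpha_x)=t$. For $\lambda>0$, the $\lambda$-eigenspace of $T_P$ is $\Pi\ker(Q-\lambda)$. Hence, for $\psi\in C_c^\infty((0,\infty))$,
$$
\psi(hQ)\Pi=\Pi\psi(hQ)\quad\text{has kernel}\quad\sum_j\psi(h\lambda_j)f_j(x)\overline{f_j(y)}.\tag{3}
$$

**(C) Functions of an elliptic operator** ([St]; [T, Chapter XII, §1]). If $p$ is a symbol in $S^m(\mathbb R)$, then $p(Q)\in\Psi^m_{1,0}(X)$. In each chart its full symbol has the expansion
$$
p(q)+\sum_{j\ge1}\sum_l c_{jl}\,p^{(l)}(q).
$$
The inner sums are finite, and $c_{jl}(x,\eta)$ is independent of $p$ and homogeneous of degree $l-j$ in $\eta$. The operator and the remainders depend continuously on $p$.

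We use (C) in semiclassical form. Let $\mathcal A$ be the class of semiclassical pseudodifferential operators with classical symbols and compact microsupport in $T^*X\setminus0$. Explicitly, $B\in\mathcal A$ is a family of smoothing operators, indexed by $0<h\le1$, with two properties:

- its kernel is $O(h^\infty)$ in $C^\infty$ off the diagonal;
- in each chart it equals $b(x,hD_x,h)$, up to a kernel that is $O(h^\infty)$ in $C^\infty$. Here $b(x,\eta,h)$ is smooth up to $h=0$ and vanishes for $(x,\eta)$ outside a fixed compact subset of $T^*X\setminus0$.

The principal symbol of $B$ is $\sigma_B=b|_{h=0}$. If $B,B'\in\mathcal A$ and $A$ is classical of order $m$, the usual composition formula shows that $BB'$ and $h^mAB$ lie in $\mathcal A$, and that principal symbols multiply. Moreover,
$$
\psi(hQ)\in\mathcal A,\qquad\sigma_{\psi(hQ)}=\psi(q)\qquad\text{for }\psi\in C_c^\infty((0,\infty)).\tag{4}
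$$

To see (4), take $p=\psi(h\,\cdot)$ in (C). By homogeneity, the $j$-th term is $h^jb_j(x,h\eta)$, with $b_j$ supported in $q^{-1}(\operatorname{supp}\psi)$. For every $N$ we have $p=O(h^N)$ in $S^N(\mathbb R)$. So the kernel is $O(h^N)$ off the diagonal, and the remainder after $2N$ terms is $O(h^N)$ in $\Psi^{-N}$. Borel's lemma now supplies $b$.

## 3. The diagonal lemma

We say that a family of smooth functions $a_h$ *has an expansion with leading term $c_0$* if there are smooth functions $c_\nu$ such that, for all $N$ and $\ell$,
$$
a_h=\sum_{\nu<N}h^\nu c_\nu+O(h^N)\quad\text{in }C^\ell\quad\text{as }h\to0.
$$
Such families can be added, multiplied and differentiated. One can also divide by a family whose leading term vanishes nowhere.

**Lemma 2.** *If $B\in\mathcal A$, then $h^{n+1}(B\Pi)(x,x)$ has an expansion on $X$ with leading term*
$$
s_0(x,x)\int_0^\infty\sigma_B(x,t\alpha_x)\,t^n\,dt.
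$$

*Proof.* The coefficients of an expansion are unique, so it suffices to work locally. Choose coordinates as in (A) with $\alpha(\partial_1)\ne0$, and let $x$ range over a small closed ball $K$. Choose $\theta\in C_c^\infty(\mathbb R^d)$, equal to $1$ near $0$. Take its support to be a ball so small that $x+w\in U$ and
$$
|(\partial_{y_1}\varphi)(x+w,x)|\ge c>0\qquad(x\in K,\ w\in\operatorname{supp}\theta).\tag{5}
$$

Put $\kappa(x,z,h)=(2\pi)^{-d}\int e^{-iz\cdot\eta}\,b(x,\eta,h)\,d\eta$. This is a Schwartz function of $z$, depending smoothly on $(x,h)\in K\times[0,1]$, and
$$
\int\kappa(x,z,h)\,z^\gamma e^{iz\cdot\eta}\,dz=(-i\partial_\eta)^\gamma b(x,\eta,h).\tag{6}
$$
The number $(B\Pi)(x,x)$ is obtained by applying $B$ to the distribution $\Pi(\cdot,x)$ and evaluating at $x$. This distribution depends smoothly on $x$. Since $b(x,hD_x,h)u(x)=\int\kappa(x,z,h)u(x+hz)\,dz$, we get
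$$
(B\Pi)(x,x)=\int\kappa(x,z,h)\,\theta(hz)\,\Pi(x+hz,x)\,dz+O(h^\infty)\tag{7}
$$
in $C^\infty(K)$. Fix $N$ and $\ell$, and insert (2), with $r=N+\ell$ and $L\ge N$.

*The remainder.* Since $b$ vanishes near $\eta=0$, (6) shows that all moments of $\kappa$ and of its $x$-derivatives vanish. Taylor expansion of $w\mapsto\theta(w)R_L(x+w,x)$, and of its $x$-derivatives of order at most $\ell$, therefore shows that $R_L$ contributes $O(h^N)$ in $C^\ell(K)$.

*The main terms.* The $j$-th term of (2) contributes $\int_1^\infty J_j(x,h,h\tau)\,\tau^{n-j}\,d\tau$, where
$$
J_j(x,h,t)=\int e^{it\Phi(x,z,h)}\,\kappa(x,z,h)\,\theta(hz)\,s_j(x+hz,x)\,dz,
$$
$$
\Phi(x,z,h)=\frac{\varphi(x+hz,x)}h=\int_0^1(\partial_y\varphi)(x+\sigma hz,x)\cdot z\,d\sigma.
$$
The phase $\Phi$ is smooth up to $h=0$, where it equals $\alpha_x\cdot z$. On the support of the integrand, $|e^{it\Phi}|\le1$ for $t\ge0$, and all derivatives of $\Phi$ grow at most polynomially in $z$. Hence $J_j$ is smooth on $K\times[0,1]\times[0,\infty)$.

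By (5), $|\partial_{z_1}\Phi|\ge c$ on that support. Repeated integration by parts in $z_1$ shows that $J_j$ and all its $(x,h)$-derivatives decrease rapidly as $t\to\infty$, uniformly in $(x,h)$. Taylor's formula in $h$ therefore gives
$$
J_j(x,h,t)=\sum_{m<N}h^mJ_{jm}(x,t)+O\big(h^N(1+t)^{-n-2}\big)\quad\text{in }C^\ell(K).\tag{8}
$$

At $h=0$, each $h$-derivative of $e^{it\Phi}\theta(hz)s_j(x+hz,x)$ is $e^{it\alpha_x\cdot z}$ times a polynomial in $(z,t)$ whose coefficients are smooth in $x$. By (6), $J_{jm}$ is thus a finite combination of derivatives of $b$, evaluated at $(x,t\alpha_x,0)$. In particular, it vanishes for $t$ outside a fixed compact subinterval of $(0,\infty)$, and
$$
J_{00}(x,t)=s_0(x,x)\,\sigma_B(x,t\alpha_x).
$$

The error in (8) contributes at most
$$
Ch^N\int_1^\infty\tau^n(1+h\tau)^{-n-2}\,d\tau=O(h^{N-n-1}).
$$
In the other terms substitute $t=h\tau$. For small $h$ the lower limit $t=h$ can be replaced by $0$, and we obtain
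$$
h^{n+1}(B\Pi)(x,x)=\sum_{j+m<N}h^{j+m}\int_0^\infty J_{jm}(x,t)\,t^{n-j}\,dt+O(h^N)\quad\text{in }C^\ell(K).\qquad\square
$$

## 4. Proof of Theorem 1

Write $F=F_k$ and $\langle v,w\rangle=\sum_j v_j\overline{w_j}$. By (3), $|F(x)|^2=(|\chi|^2(hQ)\Pi)(x,x)$. By (4) and Lemma 2, $h^{n+1}|F|^2$ has an expansion with the positive leading term $s_0(x,x)\int|\chi|^2t^n\,dt$.

Hence $|F|^2\asymp k^{n+1}$ for all $k\ge k_0$, if $k_0$ is large, and $[F]$ is well defined. Dividing in Lemma 2, we find that for every $B\in\mathcal A$,
$$
\frac{(B\Pi)(x,x)}{|F(x)|^2}\quad\text{has an expansion with leading term}\quad\frac{\int_0^\infty\sigma_B(x,t\alpha_x)\,t^n\,dt}{\int_0^\infty|\chi(t)|^2\,t^n\,dt}.\tag{9}
$$

### The embedding

Fix any smooth embedding $g=(g_1,\dots,g_p):X\to\mathbb R^p$. Define the centre-of-mass map
$$
M_k:\mathbb{CP}^{N_k-1}\to\mathbb R^p,\qquad M_k([v])=\frac1{|v|^2}\int_Xg(y)\,\Big|\sum_jv_j\overline{f_j(y)}\Big|^2\,dV(y).
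$$
It is smooth, since its components are quotients of Hermitian forms.

Let $S=\chi(hQ)\Pi$. For $v=F(x)$, the sum under the integral is $S(x,y)$, by (3). So the $i$-th component of $M_k([F(x)])$ is
$$
\frac{(Sg_iS^*)(x,x)}{|F(x)|^2}.
$$
By (B), $\Pi g_i\Pi=G_i\Pi$, where $G_i$ has order zero and principal symbol $g_i$ on $\Sigma$. Therefore
$$
Sg_iS^*=B_i\Pi,\qquad B_i=\chi(hQ)\,G_i\,\overline\chi(hQ)\in\mathcal A,\qquad\sigma_{B_i}(x,t\alpha_x)=|\chi(t)|^2g_i(x).
$$
Now (9) gives
$$
M_k\circ[F_k]=g+O(1/k)\quad\text{in }C^1(X,\mathbb R^p).
$$

Embeddings of a compact manifold form a $C^1$-open set [Hi, Chapter 2, Theorem 1.4]. After enlarging $k_0$, the composition $M_k\circ[F_k]$ is thus an injective immersion for all $k\ge k_0$. So $[F_k]$ is an injective immersion too, and hence an embedding.

The components of $F$ are CR functions, so
$$
d[F](T^{1,0}X)\subset d[F](\mathbb CTX)\cap T^{1,0}\mathbb{CP}^{N_k-1}.
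$$
At each point, the right side meets its conjugate only in $0$, and both lie in a space of dimension $2n+1$. It therefore has dimension at most $n$, and the inclusion is an equality. Thus $[F]$ is a CR embedding.

### The metric

For a differential operator $D$ of order at most $m$, put
$$
E(D)=\frac{\langle DF,F\rangle}{|F|^2}=\frac{(D\,|\chi|^2(hQ)\Pi)(x,x)}{|F(x)|^2}.
$$
Apply (9) to $B=h^mD\,|\chi|^2(hQ)$. For complex vector fields $V,W$ we find that $hE(V)$ and $h^2E(WV)$ have expansions, which begin
$$
E(V)=ik\mu_1\alpha(V)+O(1),\qquad E(WV)=-k^2\mu_2\,\alpha(W)\alpha(V)+O(k)\quad\text{in }C^\infty.\tag{10}
$$

The form $H_k=[F]^*ds^2_{FS}$, extended sesquilinearly from $TX$ to $\mathbb CTX$, is
$$
H_k(V,W)=\frac{\langle VF,WF\rangle}{|F|^2}-E(V)\overline{E(W)}.
$$
The quotient rule gives
$$
\overline W\big(E(V)\big)=E(\overline WV)+\frac{\langle VF,WF\rangle}{|F|^2}-E(V)\big(E(\overline W)+\overline{E(W)}\big),
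$$
and hence
$$
H_k(V,W)=E(V)E(\overline W)-E(\overline WV)+\overline W\big(E(V)\big).\tag{11}
$$
By (10) and (11), $h^2H_k(V,W)$ has an expansion with leading term $(\mu_2-\mu_1^2)\,\alpha(V)\overline{\alpha(W)}$. Applying this to cut-off coordinate vector fields gives the forms $r_j$, the formula for $r_0$, and (1) as $k\to\infty$.

On a bounded range of $k\ge k_0$, only finitely many $f_j$ occur and $|F|$ is bounded below. So $H_k$ is bounded there in every $C^\ell$, and (1) holds for all $k\ge k_0$.

Finally, let $Z,W$ be sections of $T^{1,0}X$. Since $\overline WF=0$, we have $E(\overline W)=0$ and $-E(\overline WZ)=E([Z,\overline W])$. Since $\alpha(Z)=0$, (10) gives $E(Z)=O(1)$ in $C^\infty$. Thus (11) becomes
$$
H_k(Z,W)=ik\mu_1\,\alpha([Z,\overline W])+O(1)=-ik\mu_1\,d\alpha(Z,\overline W)+O(1).
$$
This is the formula for $r_1$, and Theorem 1 is proved. $\square$

## Appendix. Random zeros without separation estimates

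This appendix is not needed for Theorem 1. It recovers Theorems 1.6 and 1.7 and Remark 1.8 of [HHMS2]. We do not revisit that paper's results on domains.

Let $u=u_k=\sum_ja_j\chi(\lambda_j/k)f_j$, where the $a_j$ are independent standard complex Gaussians. Let $\beta_k$ be the one-form given by $\beta_k(V)=E(V)/2\pi i$.

**Theorem 3.** *For large $k$, zero is almost surely a regular value of $u_k$, and the current of integration $\mathcal Z_k$ over $u_k^{-1}(0)$ has expectation $d\beta_k$. If $\omega$ is a $(2n-1)$-form with $\|\omega\|_{C^1}\le1$, and $k^{-1/2}\le\delta\le1$, then*
$$
\mathbb P\Big(\Big|k^{-1}\mathcal Z_k(\omega)-\frac{\mu_1}{2\pi}\int_Xd\alpha\wedge\omega\Big|\ge\delta\Big)\le C\delta^{-2}k^{-n-1}\log k.\tag{12}
$$
*In particular, $k^{-1}\mathcal Z_k(\omega)\to\frac{\mu_1}{2\pi}\int_Xd\alpha\wedge\omega$ almost surely as $k\to\infty$ through the integers.*

We use a standard Gaussian inequality ([J, Chapter 4]; compare [Ar, Lemma 1]). Let $\gamma,\gamma'$ be jointly Gaussian standard vectors whose cross-covariance operator has norm at most $\rho$. If $f$ is even and $f(\gamma)$ is square-integrable with mean zero, then
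$$
\big|\mathbb E\,f(\gamma)\overline{f(\gamma')}\big|\le\rho^2\,\mathbb E|f(\gamma)|^2.\tag{13}
$$
Indeed, conditional expectation has norm at most $\rho^m$ on the Hermite component of degree $m$, and $f$ has no component of degree $0$ or $1$.

*Proof.* Since $F$ vanishes nowhere, $(a,x)\mapsto u(x)$ is a submersion. By the parametric Sard theorem, zero is almost surely a regular value of $u$. Pulling back $d(dz/z)=2\pi i\,\delta_0$ then gives
$$
\mathcal Z_k(\omega)=\frac1{2\pi i}\int_X\frac{du}u\wedge d\omega.
$$

Fix finitely many real vector fields $V$ that span $TX$ and satisfy $\alpha(V)>0$ everywhere. Then $\mathcal Z_k(\omega)-\int d\beta_k\wedge\omega$ is a sum, over these $V$, of terms
$$
I=\int_X\Big(\frac{Vu}u-E(V)\Big)\phi\,dV,
$$
where the functions $\phi$ are deterministic and bounded by a constant.

By Theorem 1, $v=H_k(V,V)^{1/2}\asymp k$. At each point the vectors
$$
e_1=\frac F{|F|},\qquad e_2=\frac{VF-E(V)F}{v\,|F|}
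$$
are orthonormal. So $\gamma_i(x)=\sum_ja_je_{i,j}(x)$, $i=1,2$, are independent standard complex Gaussians, and
$$
I=\int_X\frac{\gamma_2}{\gamma_1}\,v\,\phi\,dV.
$$
The quotient $\gamma_2/\gamma_1$ is integrable with mean zero. By Fubini's theorem $\mathbb EI=0$, so $\mathbb E\mathcal Z_k=d\beta_k$.

For a unit vector $w\in\mathbb C^{N_k}$, the function $f_w=\langle F,w\rangle$ has $\|f_w\|_{L^2}\le C$. By ellipticity of $Q$,
$$
\|Vf_w\|_{L^2}\le C\big(\|Qf_w\|_{L^2}+\|f_w\|_{L^2}\big)\le Ck.
$$
Since $|F|^2\asymp k^{n+1}$ and $E(V)=O(k)$, it follows that $\int_X|\langle e_i,w\rangle|^2\,dV\le Ck^{-n-1}$. Put $\rho(x,y)^2=\sum_{i,l}|\langle e_i(x),e_l(y)\rangle|^2$. Taking $w=e_l(y)$, we get
$$
\iint\rho(x,y)^2\,dV(x)\,dV(y)\le Ck^{-n-1}.\tag{14}
$$

Let $\varepsilon=k^{-n-1}$ and $Y=(\gamma_2/\gamma_1)\mathbf 1_{|\gamma_1|>\varepsilon}$. This is an even function of $(\gamma_1,\gamma_2)$ with mean zero. Polar coordinates give $\mathbb E|Y|^2\le C\log k$ and $\mathbb E|\gamma_2/\gamma_1-Y|\le2\varepsilon$. Put $I'=\int_XYv\phi\,dV$. These bounds, with (13) and (14), give
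$$
\mathbb E|I'/k|^2\le Ck^{-n-1}\log k,\qquad\mathbb E|(I-I')/k|\le Ck^{-n-1}.
$$
By (10), $k^{-1}d\beta_k=\frac{\mu_1}{2\pi}d\alpha+O(1/k)$. The inequalities of Chebyshev and Markov now give (12). For $\delta=k^{-1/4}$ the bound (12) is summable, so the Borel–Cantelli lemma gives almost sure convergence. $\square$
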